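\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Holant}{Holant}
\DeclareMathOperator{\PerfMatch}{PerfMatch}

\title{Basis Collapse Without a Basis:\\ Local Reductions to Matchgates Over All Domain Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A holographic algorithm evaluates a planar counting problem by turning each constraint into a matchgate and each edge into $\ell$ parallel wires, where $\ell$ is the \emph{basis size}. Chen and Xia proved that on domain size $k$, a generator of full rank allows $\ell$ to be reduced to $\lfloor\log_2k\rfloor$. Liu and Meng showed that without such a hypothesis, $\ell$ cannot be bounded in terms of $k$. The collapse theorems assume that the matchgates come from a linear basis, which already fails for a product of two Ising models. We prove the collapse for arbitrary \emph{local reductions} to planar perfect matchings, in which the matchgate at a vertex may be any function of a bounded neighborhood and only the final value has to be right. Every such reduction collapses to the optimal $\lfloor\log_2k\rfloor$ wires if the problem has a full-rank gadget, or is closed under adjoints, or can pin its variables. The first case contains Chen's theorem. The other two need no rank hypothesis, and they cover all planar Holant problems with real symmetric signatures and all finite complex-valued problems with constants. Some hypothesis is necessary: on domain size 5 we construct problems that have local reductions but need arbitrarily many wires, however large the neighborhoods are.
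\end{abstract}

\section{Introduction}

\subsection{Matchgates and Local Reductions}

Weighted perfect matchings of a planar graph can be counted in polynomial time \cite{Kas,TF}. Valiant's holographic algorithms \cite{Val} bring other counting problems within reach of this fact. An instance is a planar network of constraints, called generators and recognizers, whose edges take one of $k$ values. A $2^\ell\times k$ matrix, the \emph{basis}, translates each constraint into a planar graph fragment called a \emph{matchgate}. Each edge becomes $\ell$ wires, and the perfect matchings of the resulting graph give the answer.

The basis is one way of proving that this substitution is correct, but it is not the only way. Two independent Ising models on a planar graph form a tractable problem on domain size 4, and such products are among the tractable cases in the classification of planar graph homomorphisms \cite{CM}. They can be evaluated by substituting matchgates with two wires per edge (Example~\ref{ex:ising}). Yet by a theorem of Fu, Yang and Yin \cite{FYY}, no basis of any size realizes them. One may also let the matchgate at a vertex depend on what lies near that vertex.

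We therefore study \emph{local reductions}. A local reduction of \emph{radius} $r$ and \emph{width} $\ell$ replaces each edge by $\ell$ wires and each vertex by a matchgate determined by its radius-$r$ neighborhood. The only requirement is that every planar instance gets the right value. A holographic algorithm with basis size $\ell$ is a special local reduction of radius 0 and width $\ell$.

\subsection{Basis Collapse Theorems}

Cai and Lu \cite{CL} showed that one wire suffices for nontrivial holographic algorithms on the Boolean domain. Cai and Fu \cite{CF} treated domain sizes 3 and 4 in the presence of a full-rank generator, and conjectured the bound $\lfloor\log_2k\rfloor$ in general. Chen \cite{Chen} proved this bound for all $k$ under the full-rank hypothesis. Xia \cite{Xia} proved it independently and gave further sufficient conditions. All of these arguments start from a given basis and shrink it.

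Liu and Meng \cite{LM} recently showed that the hypothesis cannot simply be dropped. They construct problems on domain size 3, with arity $a$, for which every reduction of radius 0 has width $\Omega(2^{a/2}/a)$. They also give a collapse for one class of rank-deficient bases on that domain. Their lower bound needs no basis, but it does not allow a matchgate to depend on its neighbors.

A natural way to obtain a basis from a reduction would be a converse of Valiant's Holant theorem. The near-converses of Cai and Young \cite{CY} assume agreement on all graphs, whereas a reduction to matchgates is only correct on planar ones. Example~\ref{ex:ising} shows that a basis need not exist.

\subsection{Our Results and Techniques}

We show that the bound $\lfloor\log_2k\rfloor$ holds for all local reductions of three classes of problems. The terms are defined in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:main}
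Let $\Pi$ be a planar counting problem on domain size $k$ that has a local reduction of some radius and some width. Suppose that one of the following holds.
\begin{itemize}
\item[\textup{(F)}] \emph{Full rank:} some gadget with one input and one output has rank $k$.
\item[\textup{(A)}] \emph{Adjoints:} the adjoint of every recognizer is the signature of a gadget.
\item[\textup{(P)}] \emph{Pins:} $\Pi$ is finite, and the gadgets with one output and no input span $\C^k$.
\end{itemize}
Then $\Pi$ has a local reduction of width $\lfloor\log_2k\rfloor$. Under \textup{(A)} it can be taken to have radius $1$. Under \textup{(F)} it can be taken to have radius $0$, the number $k$ is a power of two, and no local reduction has smaller width.
\end{thm}

Generators and recognizers may be exchanged in (A) and (P). The bound is attained in both cases for every $k$ (Remark~\ref{rem:tight}).

Case (F) contains Chen's theorem (Corollary~\ref{cor:chen}). It applies to every planar constraint satisfaction problem in which binary equality is an allowed constraint. It also yields unconditional impossibility results: for instance, counting 3-colorings of planar graphs has no local reduction at all, because the disequality matrix has rank 3.

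Cases (A) and (P) assume nothing about ranks. Every planar Holant problem with real symmetric signatures satisfies (A). Every finite problem that contains the $k$ constants satisfies (P), whatever its complex weights. This includes the problems of Liu and Meng, so their width drops to 1 at a larger radius.

This suggests that the Cai--Fu bound might hold for local reductions with no hypothesis whatsoever. We disprove that, and with it every other bound in terms of $k$.

\begin{thm}\label{thm:lower}
For every $n\ge4$ there is a problem $\Pi_n$ on domain size $5$, with four nonnegative signatures of arity at most $n$, which has a local reduction of radius $0$, and for which every local reduction, of any radius, has width at least $2^{n/2}/n$.
\end{thm}

We do not characterize all problems that collapse. In particular, we leave open the case of complex symmetric signatures without pins.

Without a basis, the only information about the matchgates is the list of values they produce. For (F) and (A) we stretch each edge into a chain of gadgets, as in polynomial interpolation. Closing a chain into a ring shows that its matchgate has at most $k$ nonzero eigenvalues. We then continue the length of the chain to zero, which is possible for the following reason.

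\begin{thm}[Stable Powers, informal]
If $B$ is a square matchgate matrix, then so is the projection onto its invertible part, and so is every positive or negative power of that part.
\end{thm}

For (P) there may be no gadget that can be inserted on an edge without changing the value. Instead we unfold the instance into a tree and prove the following.

\begin{thm}[Bounded Memory, informal]
Feed arbitrary vectors into the leaves of a deep tree of matchgates taken from the reduction. Unless the tree vanishes on all actual gadgets, the vector at its root is a linear combination of vectors produced by actual gadgets.
\end{thm}

Along a single path this follows from Levitzki's theorem on nilpotent semigroups. A matchgate with $\ell$ outputs is controlled by at most $\ell$ of its inputs, and this reduces the tree to paths. Both arguments rely on closing paths into cycles. In Theorem~\ref{thm:lower}, planarity allows long paths but forbids closing them. The parameter count that finishes that proof is the one used by Liu and Meng \cite{LM}.

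\subsection{Organization}

Section~\ref{sec:prelim} defines local reductions. Section~\ref{sec:mgi} collects the facts about matchgate matrices that we need, one of which is proved in Appendix~\ref{app}. Section~\ref{sec:links} proves cases (F) and (A) of Theorem~\ref{thm:main}, and Section~\ref{sec:pins} proves case (P). Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Background}

All weights are complex, and $\langle x,y\rangle=\sum_ix_iy_i$. A \emph{matchgate} is a weighted graph drawn without crossings in a disc, with \emph{external nodes} on the boundary. We index its \emph{standard signature} by the set $U$ of external nodes that are kept. Thus $\Gamma(U)$ is the weighted number $\PerfMatch$ of perfect matchings after the other external nodes are deleted.

If the external nodes are split into inputs on the left and outputs on the right, both numbered from the top, the signature becomes a \emph{matchgate matrix} $\Gamma(O,I)$, with rows indexed by sets of outputs. Joining matchgates by noncrossing \emph{wires} of weight 1 gives a matchgate whose signature is the contraction of theirs. Hence matchgate matrices are closed under products and tensor products. They are also closed under scalar multiples, transposition and complex conjugation. Attaching an edge to an external node $i$, and making its other end external instead, \emph{flips} that node: it replaces $U$ by $U\triangle\{i\}$.

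\begin{thm}[\cite{CG}]\label{thm:cg}
\textup{(a)} The signatures of matchgates with $N$ external nodes are exactly the solutions of a system of quadratic equations, the \emph{matchgate identities}.

\textup{(b)} Place $N$ points on a circle and give each chord $uv$ a weight $w_{uv}$. Then
\[
\Gamma(U)=\sum_{\mu}(-1)^{\mathrm{cr}(\mu)}\prod_{uv\in\mu}w_{uv}
\]
is a matchgate signature, where $\mu$ ranges over the perfect matchings of $U$ and $\mathrm{cr}(\mu)$ counts crossing pairs of chords. Every matchgate signature with $\Gamma(\emptyset)=1$ has this form.
\end{thm}

We call the signatures in (b) \emph{chord signatures}.

\subsection{Grids and Gadgets}

A \emph{problem} $\Pi$ on domain size $k$ is a set of labeled \emph{generators} and \emph{recognizers}, each a function $[k]^n\to\C$ for some $n\ge1$. Their arguments are called \emph{ports}. For a generator $G$, the matrix form $G(t)$ is the $k\times k^{n-1}$ matrix with rows indexed by port $t$. For a recognizer $R$, the matrix form $R(t)$ is $k^{n-1}\times k$, with columns indexed by port $t$.

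A \emph{grid} $\Omega$ is a finite plane multigraph in which every edge joins a port of a generator to a port of a recognizer. Ports are numbered counterclockwise at generators and clockwise at recognizers. The value $\Holant(\Omega)$ is the sum, over all assignments of $[k]$ to the edges, of the product of the vertex values. We write $\Holant(\Omega;Q_e)$ for the value when a matrix $Q_e$ is \emph{inserted} on each edge $e$, meaning that the contraction $R(t')G(t)$ along $e$ is replaced by $R(t')Q_eG(t)$.

A \emph{gadget} is a grid in a disc with dangling edges that reach the boundary. A dangling edge is an \emph{output} if it is attached to a generator, and an \emph{input} otherwise. A \emph{link} is a gadget with one input and one output, and we identify it with its $k\times k$ matrix. The \emph{adjoint} of a recognizer is the generator with the complex conjugate entries; by our numbering it is a mirror image.

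The ordinary planar Holant problem of a set of signatures has these as recognizers, and binary equality as its only generator. Attaching equalities to the ports of a real symmetric signature realizes its adjoint.

\subsection{Local Reductions}

The \emph{ball} of radius $r$ around a vertex $v$ consists of the vertices at distance at most $r$ and the edges with an endpoint at distance less than $r$. It carries the labels and port numbers, and is taken up to isomorphism fixing $v$.

\begin{defn}
A \emph{local reduction} of radius $r$ and width $\ell$ assigns to each ball of radius $r$ a matchgate with one block of $\ell$ external nodes for each port of the center. For every grid $\Omega$, replacing each vertex by the matchgate of its ball and each edge by $\ell$ parallel wires must give a graph whose $\PerfMatch$ equals $\Holant(\Omega)$.
\end{defn}

That $\PerfMatch$ is the Holant of the standard signatures, viewed on domain size $2^\ell$. The width of an edge can always be increased by adding a wire between two isolated nodes.

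A holographic algorithm with basis $M\in\C^{2^\ell\times k}$ has standard signatures satisfying $\ul G=M^{\otimes n}G$ and $R=\ul RM^{\otimes n}$. By Valiant's Holant theorem \cite{Val}, it is a local reduction of radius 0. The converse fails.

\begin{example}\label{ex:ising}
Let $A=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. On domain size 4, take all equality signatures as generators and $A\otimes A$ as the only recognizer. A grid is a subdivided plane graph $(V,E)$. By the usual expansion of the Ising model its value is $Z^2$, where $Z=2^{|V|}(3/2)^{|E|}\sum_{E'}3^{-|E'|}$ and $E'$ ranges over the subgraphs with all degrees even.

Give each edge a red and a blue wire. At each vertex take the chord signature whose chords join wires of the same color. Use weight 1 and a scalar factor 4 at generators, and weight $1/3$ and a factor $9/4$ at recognizers. In each term the red chords and wires form closed curves, as do the blue ones. These cross an even number of times, so the signs of red--blue crossings cancel. The signed count of the matchings of an even number of points is 1, so each color contributes $Z$. This is a reduction of radius 0 and width 2.

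A basis for this problem would have rank 4, since $A\otimes A$ does. No such basis realizes ternary equality \cite{FYY}.
\end{example}

\section{Matchgate Identities and Consequences}\label{sec:mgi}

\subsection{Stable Powers}

For a square matrix $B$ and $j\in\Z$, the \emph{stable power} $B^{[j]}$ acts as $B^j$ on the generalized eigenspaces of the nonzero eigenvalues, and as zero on the generalized kernel. Thus $B^{[j]}=B^j$ for large $j$. All stable powers have the same rank, namely the number of nonzero eigenvalues, and $B^{[0]}$ is a projection.

The entries of $B^{[j]}$ are \emph{exponential polynomials} in $j$, that is, finite sums $\sum_{\lambda\ne0}p_\lambda(j)\lambda^j$ with polynomial coefficients. Such functions form a ring. Each satisfies a linear recurrence that can be run backwards, so one that vanishes for all large $j$ vanishes on $\Z$.

\begin{lem}[Stable Powers]\label{lem:stable}
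If $B$ is a square matchgate matrix, then so is $B^{[j]}$ for every $j\in\Z$.
\end{lem}

\begin{proof}
A matchgate identity evaluated at $B^{[j]}$ is an exponential polynomial in $j$. It vanishes for large $j$, because $B^j$ is a matchgate matrix. Hence it vanishes for all $j$, and Theorem~\ref{thm:cg}(a) applies.
\end{proof}

In particular, inverses of invertible matchgate matrices are matchgate matrices. This is the group property of \cite{LX,Chen}.

\subsection{Normal Form}

For a matrix $C$, let $\Lambda(C)$ have entries $\det C[O,I]$ when $|O|=|I|$, and 0 otherwise. This is the chord signature with weights $C$ on the chords from inputs to outputs. By the Cauchy--Binet formula $\Lambda(CC')=\Lambda(C)\Lambda(C')$, and so $\rank\Lambda(C)=2^{\rank C}$.

The next lemma is a version of Xia's canonical form \cite{Xia}, and its corollary includes Chen's rank rigidity theorem \cite{Chen}. A proof is given in Appendix~\ref{app}.

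\begin{lem}\label{lem:normal}
Every nonzero matchgate matrix can be written as $\Gamma=L\Lambda(C)L'$, with $L,L'$ invertible matchgate matrices. If column $\emptyset$ of $\Gamma$ is nonzero, we may take $L'(I',I)=0$ unless $I'\subseteq I$.
\end{lem}

\begin{cor}\label{cor:factor}
A nonzero matchgate matrix $\Gamma$ has rank $2^K$ for some $K$. There are matchgate matrices $X,Y$ with $\Gamma=XY$, where $Y$ has $K$ outputs. There are also matchgate matrices $U,V$ with $U\Gamma V=I_{2^K}$.
\end{cor}

\begin{proof}
Write $C=C_1C_2$ with inner dimension $K=\rank C$, and take $X=L\Lambda(C_1)$ and $Y=\Lambda(C_2)L'$. With one-sided inverses $C_1^-$ and $C_2^-$, take $U=\Lambda(C_1^-)L^{-1}$ and $V=L'^{-1}\Lambda(C_2^-)$.
\end{proof}

\begin{cor}\label{cor:few}
Let $\Gamma$ be a matchgate matrix with $\ell$ outputs, whose inputs are divided into consecutive blocks. Let $s_a$ be a matchgate signature on each block $a$, and suppose $\Gamma(\bigotimes_as_a)\ne0$. Then there is a set of at most $\ell$ blocks such that fixing every other block $a$ to $s_a$ does not change the column space of $\Gamma$.
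\end{cor}

\begin{proof}
By Lemma~\ref{lem:normal} with no inputs, $s_a$ is column $\emptyset$ of an invertible matchgate matrix $L_a$. Replacing $\Gamma$ by $\Gamma\cdot\bigotimes_aL_a$, we may assume that every $s_a$ is the unit vector indexed by $\emptyset$. Now write $\Gamma=L\Lambda(C)L'$ with $L'$ triangular as in the lemma. Let $I_0$ index a maximal independent set of columns of $C$, so that $|I_0|\le\ell$. The columns of $\Gamma$ indexed by subsets of $I_0$ form the product of $L\Lambda(C[\,\cdot\,,I_0])$ with an invertible principal submatrix of $L'$. They therefore have rank $2^{|I_0|}=\rank\Gamma$. Take the blocks that meet $I_0$.
\end{proof}

\section{Collapse From Full Rank or Adjoints}\label{sec:links}

Throughout this section and the next, fix a local reduction of radius $r$ and width $\ell$.

\begin{lem}\label{lem:ring}
For every link $T$ there is a matchgate matrix $\ul T$ with the following property. If a grid contains a chain of $2r+1$ copies of $T$, then the matchgates assigned to the middle copy together have matrix $\ul T$. The matrices $T$ and $\ul T$ have the same nonzero eigenvalues, with multiplicities.
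\end{lem}

\begin{proof}
It takes at least $r+1$ steps to leave the chain from the middle copy, so the balls centered in that copy depend only on $T$. This defines $\ul T$. A ring of $j\ge2r+1$ copies is a grid, so $\tr T^j=\tr\ul T^j$ for all such $j$. The sequences $(\lambda^j)_{j\ge2r+1}$ with $\lambda\neq0$ are linearly independent, which gives the last claim.
\end{proof}

\begin{prop}\label{prop:links}
Suppose that for every generator port $(G,t)$ and recognizer port $(R,t')$ there is a link $T$ with
\begin{equation}\label{eq:regular}
R(t')\,T^{[0]}\,G(t)=R(t')\,G(t).
\end{equation}
Then $\Pi$ has a local reduction of radius $1$ and width $\lfloor\log_2k\rfloor$. If one link serves for all pairs of ports, the radius can be taken to be $0$.
\end{prop}

\begin{proof}
Fix such a link for each pair of ports, and let $T_e$ be the link belonging to the edge $e$ of a grid $\Omega$. For integers $j_e\ge2r+1$, replace each edge $e$ by a chain of $j_e$ copies of $T_e$, and apply the given reduction.

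Define the \emph{collar} of an original vertex $v$ to be $v$ together with the $r$ nearest copies on each of its edges. A ball centered in the collar stays within $v$ and the $2r$ nearest copies on these edges. So the matchgates on the collar join into one matchgate $\widehat v$, which depends only on the label of $v$ and the links on its edges. Each of the other $j_e-2r$ copies on $e$ receives $\ul T_e$. Writing $\widehat\Omega$ for the grid of the signatures $\widehat v$, we obtain, for all large $j_e$,
\[
\Holant\bigl(\Omega;T_e^{[j_e]}\bigr)=\Holant\bigl(\widehat\Omega;\ul T_e^{[j_e-2r]}\bigr).
\]
Both sides are exponential polynomials in each $j_e$. Treating one variable at a time, we see that the identity holds for all integers $j_e$. Set every $j_e=0$. By \eqref{eq:regular} the inserted matrices on the left can be removed one by one, so
\[
\Holant(\Omega)=\Holant\bigl(\widehat\Omega;\ul T_e^{[-2r]}\bigr).
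\]

By Lemma~\ref{lem:stable}, $\ul T_e^{[-2r]}$ is a matchgate matrix. By Lemma~\ref{lem:ring}, its rank is $\rank T_e^{[0]}\le k$. Corollary~\ref{cor:factor} therefore factors it as $X_eY_e$ through at most $\lfloor\log_2k\rfloor$ wires; if it is zero, take both factors to be zero. Choose one factorization for each link. Attach $Y_e$ to the generator end of $e$ and $X_e$ to the recognizer end. The resulting matchgate at $v$ depends only on the label of $v$ and the links on its edges. These are determined by the ball of radius 1, and by the label alone if there is only one link.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, cases \textup{(F)} and \textup{(A)}]
If a link $T$ has rank $k$, then $T^{[0]}=I_k$ satisfies \eqref{eq:regular} for all pairs of ports. Moreover, for any local reduction, $\ul T^{[0]}$ is a $2^\ell\times2^\ell$ matchgate matrix of rank $k$. So $k$ is a power of two and $\ell\ge\log_2k$.

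Under (A), join a recognizer $R$ to the gadget for its adjoint along all ports except $t'$. The two are mirror images, so this is a planar link, with matrix $T=R(t')^*R(t')$. Here $T^{[0]}$ is the orthogonal projection along $\ker R(t')$. Hence $R(t')T^{[0]}=R(t')$, and \eqref{eq:regular} holds.
\end{proof}

\begin{remark}\label{rem:tight}
Let $K=\lfloor\log_2k\rfloor$. Take one binary generator and one binary recognizer, each equal to the signature of $K$ nested edges on $2^K$ of the $k$ values and zero elsewhere. Add the $k$ unit vectors as generators. This problem satisfies (A) and (P), and the projection onto those $2^K$ values is a basis for it. It has a link with $2^K$ nonzero eigenvalues, so by Lemma~\ref{lem:ring} every local reduction has width at least $K$.
\end{remark}

We now recover the earlier collapse theorem, whose full-rank case is $\rank\ul G(t)=k$.

\begin{cor}[\cite{Chen,Xia}]\label{cor:chen}
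Suppose that a holographic algorithm with basis $M\ne0$ has a generator with $\rank\ul G(t)=\rank M$. Then its signatures are realizable over a basis of size $\log_2\rank M$. If this rank is $k$, then adding one recognizer to the algorithm gives a problem satisfying \textup{(F)}.
\end{cor}

\begin{proof}
Let $B=\ul G(t)\ul G(t)^*$. Then $B^{[0]}$ is a matchgate matrix that projects onto the column space of $M$. Factor it as $XY$ by Corollary~\ref{cor:factor}. Since $XYM=M$, the basis $YM$ realizes each generator $G'$ by $Y^{\otimes n}\ul G'$ and each recognizer $R$ by $\ul RX^{\otimes n}$.

For the last claim, add the recognizer whose standard signature is the adjoint of $\ul G$. Joining it to $G$ along all ports except $t$ gives a link $T$ with $MT=BM$. Since $M$ is injective and $B$ is injective on its column space, $T$ has rank $k$.
\end{proof}

\section{Collapse From Pins}\label{sec:pins}

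Assume (P), and pad the reduction so that $\ell\ge1$. We first arrange that $\Pi$ contains unary signatures, called \emph{pins}, which span $\C^k$ on both sides.

Adding a gadget with one dangling edge to $\Pi$ as a new signature preserves the radius and width of the reduction: expand the new vertices, apply the reduction, and merge their matchgates. So we may assume that the unary generators span $\C^k$. Next, pass to the quotient of $\C^k$ by the intersection of the kernels of all $R(t)$. This changes no value and does not increase $k$. (If the quotient is zero, every nonempty grid has value 0.) The gadgets obtained by pinning all but one port of a recognizer now span the dual space, and we add them too.

\subsection{Compressing a Grid}

This subsection applies to a grid on any domain size $N$. An \emph{arc} is an edge with a direction, and $\bar e$ is the reverse of the arc $e$. A \emph{system} $C$ assigns a subspace $C_e\subseteq\C^N$ to each arc. Its \emph{successor} $C^+$ is defined as follows. For an arc $e$ leaving $v$, contract the signature of $v$ with a vector of $C_{e'}$ on each arc $e'\ne\bar e$ entering $v$, and let $C_e^+$ be the span of the results. Call $C$ \emph{closed} if $C^+\subseteq C$. Starting from $F^0_e=\C^N$, we get a decreasing sequence of closed systems $F^{j+1}=(F^j)^+$.

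Let the arc $e$ leave a generator. A \emph{compressor} for $C$ on this edge is a matrix $Q$ with columns in $C_e$ and rows in $C_{\bar e}$ such that
\[
\langle y,Qx\rangle=\langle y,x\rangle\qquad(x\in C_e,\ y\in C_{\bar e}).
\]
Let $d$ be the rank of the pairing between $C_e$ and $C_{\bar e}$. If $X$ has $d$ columns in $C_e$, $Y$ has $d$ rows in $C_{\bar e}$, and $YX=I_d$, then $XY$ is a compressor. Indeed, $C_e$ is spanned by the columns of $X$ and by vectors orthogonal to $C_{\bar e}$. So compressors exist, and $Q=0$ is one when $d=0$.

\begin{lem}\label{lem:compress}
If $C$ is closed and contains some $F^j$, then inserting compressors for $C$ on all edges does not change the Holant.
\end{lem}

\begin{proof}
Take any compressors for a closed system $C$, and exchange them for compressors for $C^+$, one edge at a time. When it is the turn of $e$, expand the matrix on every other edge as a sum of rank-one matrices whose factors lie in $C$. In each term, the matrix $Q$ on $e$ appears only in a factor $\langle y,Qx\rangle$ with $x\in C_e^+$ and $y\in C^+_{\bar e}$. This factor equals $\langle y,x\rangle$ both before and after the exchange. So $C$ and $C^+$ give the same value, whichever compressors are used.

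The $i$-th successor of $C$ lies between $F^{j+i}$ and $F^i$. The sequence $F^i$ is eventually constant, so $C$ gives the same value as $F^0$. The identity matrix is a compressor for $F^0$.
\end{proof}

\subsection{Branches and Segments}

A \emph{branch} $H$ is a gadget that is a tree with one dangling edge, and we also write $H\in\C^k$ for its signature. Its \emph{root} is the vertex on the dangling edge. Its \emph{profile} is the ball of radius $r$ around the root, with the dangling port marked. A \emph{type} is a pair $\tau=(p,q)$ of profiles with roots on opposite sides, and we put $\bar\tau=(q,p)$. There are finitely many types. Each arc of a labeled tree has a type, consisting of the profiles behind it and ahead of it.

Join a branch $H$ of profile $p$ to a branch $H'$ of profile $q$. The matchgates assigned to $H$ depend only on $H$ and $q$. Let $H^q\in\C^{2^\ell}$ be the signature of their union. Since the reduction is correct on this tree,
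\begin{equation}\label{eq:pair}
\langle H^q,H'^p\rangle=\langle H,H'\rangle.
\end{equation}
For $\tau=(p,q)$ define
\[
A_\tau=\spn\{H:H\text{ has profile }p\},\qquad W_\tau=\spn\{H^q:H\text{ has profile }p\}.
\]
By \eqref{eq:pair}, the map $H\mapsto H^q$ induces an isomorphism
\begin{equation}\label{eq:iso}
A_\tau/(A_\tau\cap A_{\bar\tau}^\perp)\ \cong\ W_\tau/(W_\tau\cap W_{\bar\tau}^\perp).
\end{equation}
In particular, the pairing between $W_\tau$ and $W_{\bar\tau}$ has rank at most $k$.

Replacing a branch of a tree by another of the same profile changes no type or matchgate outside that branch. This gives a closure property.
\begin{quote}
$(\ast)$ Suppose a vertex of a tree receives vectors from the spaces $A_\tau$ of all its entering arcs but one. Then it emits, on the remaining edge, a vector in the space $A_\tau$ of the leaving arc. The same holds for its matchgate and the spaces $W_\tau$.
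\end{quote}

A \emph{segment} is the part of a tree grid between the first and last arcs of a directed path, including all side branches. It acts on $\C^k$ in the direction of the path by a matrix $\sigma$. Its matchgates act on $\C^{2^\ell}$ by a matrix $\ul\sigma$.

\begin{lem}\label{lem:forget}
There is a constant $c$ such that if the path of a segment has at least $c$ arcs, and the last has type $\tau$, then the column space of $\ul\sigma$ lies in $W_\tau$.
\end{lem}

\begin{proof}
First consider segments whose first and last arcs both have type $\tau=(p,q)$. If $H$ has profile $p$, then $\sigma H$ is again a branch of profile $p$, and $(\sigma H)^q=\ul\sigma H^q$. The same holds in the reverse direction for branches of profile $q$. So these segments are closed under concatenation, and their matrices $\ul\sigma$ form a semigroup. The matrices $\sigma$ and $\ul\sigma$ preserve the subspaces in \eqref{eq:iso}, and they act in the same way on the two quotients.

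Such a segment is a link, so by Lemma~\ref{lem:ring}, $\sigma$ and $\ul\sigma$ have the same nonzero eigenvalues. Applying $r+1$ copies of $\sigma$ to a pin gives a branch of profile $p$. As the pins span, $\sigma^{r+1}$ maps $\C^k$ into $A_\tau$. By the same argument in reverse, $\sigma^{r+1}$ annihilates $A_{\bar\tau}^\perp$. Thus all nonzero eigenvalues of $\sigma$, with their multiplicities, occur on the left side of \eqref{eq:iso}. All those of $\ul\sigma$ then occur on the right side, so $\ul\sigma$ is nilpotent on $\C^{2^\ell}/W_\tau$.

Levitzki's theorem says that a semigroup of nilpotent matrices is simultaneously triangularizable \cite[Chapter 2]{RR}. Hence any product of $2^\ell$ of the matrices $\ul\sigma$ maps $\C^{2^\ell}$ into $W_\tau$.

Now let $c$ exceed $2^\ell$ times the number of types. On a path with $c$ arcs, some type occurs $2^\ell+1$ times. At its last occurrence every input has been mapped into the corresponding space $W$. By $(\ast)$ it stays in the spaces $W$ for the rest of the path.
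\end{proof}

\subsection{Unfolding}

Let $\Omega$ be any grid. Unfold each component into its universal cover, the tree of nonbacktracking walks. Each arc of $\Omega$ inherits a type $\tau(e)$ from the cover. Every ball of the cover occurs in a finite tree grid, obtained by cutting off the cover and attaching pins. So the reduction assigns it a matchgate. Let $\Omega'$ be the grid on domain size $2^\ell$ obtained by placing these matchgates on the vertices of $\Omega$. We do not yet know that $\Omega'$ has the right value.

Write $F^j$ for the systems of $\Omega$ and $\ul F^j$ for those of $\Omega'$. Put $J=\ell c$ and $D=J+r+1$. The matchgates on the first $J$ levels of vertices behind an arc $e$ in the cover form a matchgate matrix $\Gamma_e$. It has $\ell$ outputs, and one block of inputs for each arc entering the last level. Its column space is $\ul F^J_e$.

Let $\tau(e)=(p,q)$. Call $e$ \emph{live} if $H^q\ne0$ for some branch $H$ that agrees with the cover behind $e$ on the first $D$ levels.

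\begin{lem}[Bounded Memory]\label{lem:memory}
If $e$ is live, then $\ul F^J_e\subseteq W_{\tau(e)}$. If $e$ is not live, then $\Holant(\Omega)=0$.
\end{lem}

\begin{proof}
Suppose that $H$ shows $e$ to be live, and join it to a branch of profile $q$. In this tree grid, the first $J$ levels behind $e$ have the same matchgates and arc types as in the cover. So $H^q=\Gamma_e(\bigotimes_as_a)\neq0$, where $s_a$ is the matchgate signature of the subbranch at the input block $a$. By Corollary~\ref{cor:few}, we may fix all but at most $\ell$ blocks to $s_a$ without changing the column space. If no block remains free, that space is spanned by $H^q$ and we are done.

Otherwise, follow the paths from the free blocks to $e$. The number of distinct arcs they use at a given depth is monotone in the depth, and lies between 1 and $\ell$. Since $J=\ell c$, it is constant on $c$ consecutive depths. There the paths are disjoint, and their side branches contain no free block, so they form segments of the tree grid. By Lemma~\ref{lem:forget}, each segment emits a vector in the space $W$ of its last arc, whatever it receives. Every other arc at that depth carries the signature of a subbranch, which also lies in its space $W$. By $(\ast)$, the vector at $e$ lies in $W_{\tau(e)}$.

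Now suppose that $e$ is not live. As the pins span, $F^D_e$ is spanned by branches that agree with the cover on the first $D$ levels, and $F^D_{\bar e}$ is spanned by branches of profile $q$. By \eqref{eq:pair} these spaces are orthogonal. So zero is a compressor for $F^D$ on this edge, and Lemma~\ref{lem:compress} gives $\Holant(\Omega)=0$.
\end{proof}

\begin{lem}\label{lem:unfold}
If all arcs are live, then $\Holant(\Omega')=\Holant(\Omega)$.
\end{lem}

\begin{proof}
By $(\ast)$, the systems $(A_{\tau(e)})$ on $\Omega$ and $(W_{\tau(e)})$ on $\Omega'$ are closed. The first contains $F^{r+1}$ because the pins span. The second contains $\ul F^J$ by Lemma~\ref{lem:memory}. So Lemma~\ref{lem:compress} applies to both.

For an arc of type $(p,q)$ leaving a generator, choose branches $H_i$ of profile $p$ and $H'_j$ of profile $q$ whose pairing matrix $(\langle H_j',H_i\rangle)_{j,i}$ is nonsingular and as large as possible. Let $(\gamma_{ij})$ be its inverse. By \eqref{eq:pair}, the matrices
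\[
\sum_{i,j}\gamma_{ij}\,H_i\,(H_j')^{\mathsf T}\qquad\text{and}\qquad\sum_{i,j}\gamma_{ij}\,H_i^q\,(H_j'^p)^{\mathsf T}
\]
are compressors for the two systems. Insert them on all edges and expand. The two expansions have the same coefficients, and each term has one further factor for each vertex $v$. In $\Omega$ this factor is the Holant of the tree formed by $v$ with one branch on each port. In $\Omega'$ it is the value that the reduction computes for the same tree. These are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case \textup{(P)}]
Consider an edge both of whose arcs are live, with $e$ leaving the generator. The matchgate matrix $\Gamma=\Gamma_{\bar e}^{\mathsf T}\Gamma_e$ represents the pairing between $\ul F^J_e$ and $\ul F^J_{\bar e}$. By Lemma~\ref{lem:memory} and \eqref{eq:iso}, its rank is at most $k$. If $\Gamma\ne0$, Corollary~\ref{cor:factor} gives $U\Gamma V=I_{2^K}$ with $2^K=\rank\Gamma\le k$. Put $X_e=\Gamma_eV$ and $Y_e=U\Gamma_{\bar e}^{\mathsf T}$. These are matchgate matrices, and $X_eY_e$ is a compressor for $\ul F^J$. Make these choices as a function of the first $D$ levels of the cover on both sides of the edge.

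The new reduction gives a vertex the zero matchgate if one of its edges has an arc that is not live or has $\Gamma=0$. Otherwise it takes the matchgate of that vertex in $\Omega'$, and attaches $Y_e$ to each port of a generator and $X_e$ to each port of a recognizer. This depends only on the ball of radius $D$, and it uses at most $\lfloor\log_2k\rfloor$ wires per edge.

If some arc is not live, the result is $0=\Holant(\Omega)$ by Lemma~\ref{lem:memory}. If all arcs are live, the result is $\Holant(\Omega')$ by Lemma~\ref{lem:compress}, and this is $\Holant(\Omega)$ by Lemma~\ref{lem:unfold}.
\end{proof}

\begin{remark}
The columns of $X_e$ and the rows of $Y_e$ are linear combinations of vectors $H^q$. Taking the same combinations of the vectors $H$ gives a $k\times2^K$ and a $2^K\times k$ matrix. As in Lemma~\ref{lem:unfold}, these transform the signature of each vertex into its new matchgate, whenever that is nonzero. So under (P), the mere existence of a local reduction yields a holographic transformation, with a basis that varies from edge to edge.
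\end{remark}

\section{No Collapse in General}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. Choose positive reals $c_I$, for $I\subseteq[n]$, that are algebraically independent over $\mathbb Q$, and put $f(z)=\sum_Ic_I\prod_{j\in I}z_j$. The domain of $\Pi_n$ is $\{a_0,a_1,b_0,b_1,x\}$. Its generators are $S$ and $Q$, and its recognizers are $P$ and $F$. Their nonzero entries, for $i,i_1,\dots,i_n\in\{0,1\}$, are
\[
S(a_i)=1,\qquad P(a_i,x,b_i)=2^i,\qquad Q(b_i,x,a_i)=1,\qquad F(a_{i_1},\dots,a_{i_n})=c_{\{j\,:\,i_j=1\}}.
\]
Each port has a \emph{kind}, $a$, $b$ or $x$. A grid has value 0 unless every edge joins ports of the same kind, in which case we call it \emph{proper}.

In a proper grid, direct the edges of kind $a$ from generator to recognizer, and those of kind $b$ from $P$ to $Q$. The directed edges form disjoint cycles and stars. A star is a copy of $F$ with $n$ arms of the form $S,P,Q,\dots,P,Q$. Every cycle or star has as many copies of $P$ as of $Q$.

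\begin{lem}\label{lem:nocycle}
A proper grid has no directed cycle.
\end{lem}

\begin{proof}
Ports run clockwise at $P$ and counterclockwise at $Q$. So, in the direction of travel, the edge of kind $x$ leaves to the left at $P$ and to the right at $Q$. Consider the region to the left of a directed cycle. It contains whole cycles and stars, and hence equally many copies of $P$ and $Q$. The edges of kind $x$ in this region match these copies of $Q$ bijectively with these copies of $P$ together with the copies of $P$ on the cycle. This is impossible.
\end{proof}

An arm with $m$ pairs $P,Q$ delivers the vector $a_0+2^ma_1$. So a proper grid has value $\prod f(2^{m_1},\dots,2^{m_n})$, with one factor for each star. Arms of every length occur: join each $P$ to the following $Q$ by an edge of kind $x$ that passes around the end $S$ of the arm. These edges are nested.

\begin{lem}
$\Pi_n$ has a local reduction of radius $0$.
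\end{lem}

\begin{proof}
An isolated external node is forced to be deleted, and an external node with a pendant edge is forced to be kept. Give each port three wires, forced in this way to a pattern that identifies its kind. Improper grids then have value 0.

In addition, give each port one adjacent pair of wires for every $I\subseteq[n]$. At ports of kind $x$ these nodes are isolated. At $S$, join the two nodes of each pair by an edge of weight 1. At $P$ and $Q$, join these nodes of the first port to those of the third by noncrossing edges. All have weight 1, except that at $P$ one edge of each pair has weight 2. At the end of an arm with $m$ copies of $P$, each pair is then independently either kept, with weight $2^m$, or deleted, with weight 1.

At $F$, let $u_{j,I},v_{j,I}$ be pair $I$ of port $j$. Use a chord signature with two extra points $s,t$, which are always kept. For $I=\{j_1<\dots<j_d\}$ take the chords
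\[
s\,u_{j_1,I},\quad v_{j_1,I}\,u_{j_2,I},\quad\dots,\quad v_{j_d,I}\,t,
\]
and for $I=\emptyset$ take the chord $st$. Give the first of these weight $\pm c_I$ and the others weight 1. When nodes are kept in pairs, the chords of each $I$ are used all together or not at all, and $s$ selects exactly one $I$. Choose the sign so that this matching contributes $c_I$. A star then has value $f(2^{m_1},\dots,2^{m_n})$. By Lemma~\ref{lem:nocycle} there is nothing else to check.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take any local reduction of radius $r$ and width $\ell$, and let $m=r+1$. For $i\in\{0,1\}^n$, consider the star whose $j$-th arm has $m+i_j$ pairs, with the nested edges described above. The ball around $F$ does not depend on $i$, and the balls centered in arm $j$ depend only on $j$ and $i_j$. Hence the $2^n$ values
\[
f(2^{m+i_1},\dots,2^{m+i_n})
\]
are obtained by contracting one matchgate signature on $n\ell$ nodes with signatures chosen among $2n$ matchgate signatures on $\ell$ nodes.

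These values arise from the $c_I$ by an invertible rational linear map, so they are algebraically independent. By Theorem~\ref{thm:cg}(b), after flips and scaling, the entries of a signature on $N$ nodes lie in a field generated by $1+\binom N2$ numbers. Comparing transcendence degrees gives
\[
2^n\le1+\binom{n\ell}2+2n\Bigl(1+\binom\ell2\Bigr).
\]
For $n\ge4$ this forces $\ell\ge1$, and the right side is then at most $n^2\ell^2$.
\end{proof}

\appendix
\section{Proof of the Normal Form}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Flips and nonzero scalars are invertible matchgate matrices, so we may assume $\Gamma(\emptyset,\emptyset)=1$. No input needs to be flipped if column $\emptyset$ is nonzero. By Theorem~\ref{thm:cg}(b), $\Gamma$ is a chord signature. Let $C$ be the matrix of weights of the \emph{through chords}, which join an input to an output.

A matching of $I\cup O$ consists of through chords between some $I'\subseteq I$ and $O'\subseteq O$, a matching of $I\setminus I'$, and a matching of $O\setminus O'$. A chord between inputs never crosses a chord between outputs. It crosses a through chord exactly when the input end of that chord lies between its ends. Two through chords cross exactly when they form an inversion.

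Let $L'$ be the chord signature with the same chords between inputs as $\Gamma$, no chords between outputs, and a through chord of weight 1 from each input $i$ to output $i$. Then $L'(I',I)$ is the sum over the matchings of $I\setminus I'$, with the signs just described. It vanishes unless $I'\subseteq I$, and $L'(I,I)=1$, so $L'$ is invertible. Define $L$ in the same way from the chords between outputs. Grouping matchings by $I'$ and $O'$ gives
\[
\Gamma(O,I)=\sum_{O',I'}L(O,O')\,\Lambda(C)(O',I')\,L'(I',I).\qedhere
\]
\end{proof}

\end{document}
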